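\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Link Conditions for Cubulation via Two-Colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ashcroft's link conditions for cubulation. These concern a group acting properly discontinuously and cocompactly on a $CAT(0)$ polygonal complex. The weaker condition produces a virtually free codimension-$1$ subgroup, and the stronger one produces a proper action on a $CAT(0)$ cube complex, which is cocompact when the group is hyperbolic. We observe that the gluing equations survive when each partition of a link is replaced by a uniformly random two-colouring of its blocks. Each tree obtained by gluing then has a two-coloured complement, by the Mayer--Vietoris sequence, and the conclusions can be read off from this colouring.
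\end{abstract}

\section{Introduction}

\subsection{Cubulating groups by looking at links}
An action on a $CAT(0)$ cube complex says a great deal about a group. If there is no fixed point then Property $(T)$ fails \cite{NR98}, and if the group is hyperbolic and the action is proper and cocompact then the group is virtually special \cite{Agol,HaW}. Sageev's construction \cite{Sag95} produces such actions from walls, so one would like to recognize from local information that a complex has many walls.

Ashcroft \cite{Ash20} found a criterion of this kind for polygonal complexes. It asks for enough cutsets in the link of each vertex, the points of each cutset being at angular distance at least $\pi$ from one another, and for weights on these cutsets that solve a system of linear \emph{gluing equations}. The definitions, including their meaning when the group has torsion, are in Section \ref{subsec: conditions}. Our purpose is to give a simpler proof of his theorem.

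\begin{theoremalph}[{\cite[Theorem A]{Ash20}}]\label{mainthm}
Suppose that $X$ is a $CAT(0)$ polygonal complex with a properly discontinuous and cocompact action of a group $G$.
\begin{enumerate}[label=(\roman*)]
\item When $G\backslash X$ is gluably weakly $\pi$-separated, some virtually free subgroup of $G$ has codimension $1$. Hence Property $(T)$ fails for $G$.
\item When $G\backslash X$ is gluably $\pi$-separated, $G$ has a properly discontinuous action on a $CAT(0)$ cube complex. For hyperbolic $G$ the action is also cocompact, and so $G$ is virtually special and linear over $\mathbb{Z}$.
\end{enumerate}
\end{theoremalph}

This extends an example of Hruska--Wise \cite[Example 4.3]{HrW}, in which the cutsets are two-sided and partition the edges of each link. It is applied in \cite{Ash20} to lattices in triangular hyperbolic buildings and to generalized triangle groups; see also \cite[Chapter 3]{AshThesis}.

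\subsection{Comparison with the original proof}
We keep Ashcroft's plan, which is to glue cutsets into convex trees, called \emph{hypergraphs}, and to pass to a dual cube complex. In \cite{Ash20} a hypergraph carries a partition of the link at each of its vertices. Separation is proved by an induction over `balanced paths', and the sequel \cite{Ash21} quotes this lemma. Each complementary component of each hypergraph then gives a wall, and the frontiers, stabilizers and orbits of these components have to be controlled.

Our new step is Lemma \ref{lem: colouring}, which replaces the partitions by two-colourings before anything is glued. Colourings are functions, so the local data patch together to a function near the tree. The Mayer--Vietoris argument familiar from two-sided hypergraphs (see Ollivier--Wise \cite[\S 2]{OW}) extends this function to the whole complement. No induction is needed, a tree gives at most one wall, and the frontiers and stabilizers of components never appear. We also glue equivariantly over $X$, rather than in the quotient, so that torsion needs no separate treatment.

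No lemma of \cite{Ash20} is assumed. Besides basic $CAT(0)$ geometry, we quote only general results that are also used there: the properness and cocompactness criteria for dual cube complexes, and the theorems of Niblo--Roller, Agol and Haglund--Wise.

\subsection{Structure of the paper}
The hypotheses are defined in Section \ref{subsec: conditions}. We colour the cutsets in Section \ref{subsec: colouring}, glue them into trees in Section \ref{subsec: hypergraphs}, and extend the colours to the complement of each tree in Section \ref{subsec: separating}. Section \ref{subsec: walls} extracts a codimension-$1$ subgroup and a wallspace. In Section \ref{subsec: cubulating} we count walls and deduce Theorem \ref{mainthm}.

\section{Cubulating with coloured cutsets}
Throughout, $X$ is a $CAT(0)$ complex of convex Euclidean (or hyperbolic) polygons, on which $G$ acts properly discontinuously and cocompactly by cellular isometries. Thus $X$ is a proper metric space, and $G$ is finitely generated and quasi-isometric to $X$. The \emph{link} $Lk(x)$ of a point $x$ is the graph of directions at $x$, with the angular path metric. At an interior point of an edge it has two vertices, joined by one edge of length $\pi$ for each adjacent face.

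We use two standard facts \cite[Chapters I.7, II.1, II.5]{BH}. Every link has girth at least $2\pi$. A concatenation of segments in cells is a geodesic if and only if, at each break point, the two directions are at distance at least $\pi$ in the link. In particular cells are convex.

\subsection{The separation conditions}\label{subsec: conditions}
We begin by recalling the definitions from \cite{Ash20}. A \emph{vertex cutset} of a metric graph $\Gamma$ is a set $C$ of vertices such that $\Gamma-C$ is disconnected. An \emph{edge cutset} is a set of midpoints of edges with the same property. A cutset $C$ \emph{separates} two points if they lie in different components of $\Gamma-C$. It is \emph{$\pi$-separated} if its points are pairwise at distance at least $\pi$.

\begin{definition}[Separated graphs]
Let $\Gamma$ be a finite connected metric graph without vertices of degree $1$, and let $\mathcal{C}$ be a family of $\pi$-separated cutsets, each with at least two points. With respect to $\mathcal{C}$, the graph $\Gamma$ is:
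\begin{enumerate}[label=\roman*)]
\item \emph{weakly vertex $\pi$-separated} if $\mathcal{C}$ consists of vertex cutsets and covers the vertices;
\item \emph{vertex $\pi$-separated} if, in addition, any two distinct neighbours of a vertex, and any two points at distance at least $\pi$, are separated by a member of $\mathcal{C}$;
\item \emph{edge $\pi$-separated} if $\mathcal{C}$ consists of edge cutsets and covers the midpoints, and each $C\in\mathcal{C}$ is \emph{proper}: it separates the ends of every edge whose midpoint it contains.
\end{enumerate}
\end{definition}

\begin{definition}[The graph $\Delta$]
In the \emph{vertex case}, let $\Delta=X^{(1)}$. The \emph{sides} of an edge of $\Delta$ are the open faces adjacent to it.

In the \emph{edge case}, the faces of $X$ are required to be regular polygons, and $\Delta$ is the \emph{antipodal graph}. Its vertices are the vertices and edge midpoints of $X$, and its edges are the axes of reflection of the faces. The \emph{sides} of an axis are the two halves into which it divides its open face.
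\end{definition}

We identify an oriented edge $e$ of $\Delta$ with its direction at its initial vertex $v=i(e)$. This direction is a vertex of $Lk(v)$ in the vertex case, and a midpoint in the edge case. Seen from $v$, each side of $e$ fills an open edge (respectively half-edge) of $Lk(v)$ next to $e$, which contains no direction of $\Delta$.

\begin{definition}[Gluing equations]
A \emph{cut} is a triple $(v,C,P)$. Here $v$ is a vertex of $\Delta$, the set $C$ is a $\pi$-separated vertex (respectively edge) cutset of $Lk(v)$, and $P$ is a partition of $Lk(v)-C$ into at least two blocks, each a union of components. For $e\in C$, the partition $P$ induces a partition $P|_{e}$ of the set of sides of $e$.

A \emph{gluing system} is a $G$-invariant set of cuts with $G$-invariant positive integer weights $\mu$ that solve the \emph{gluing equations}
$$\mu(e,Q)=\mu(e^{-1},Q)$$
for all oriented edges $e$ of $\Delta$ and all partitions $Q$ of the set of sides of $e$. Here $\mu(e,Q)$ is the total weight of the cuts $(i(e),C,P)$ with $e\in C$ and $P|_{e}=Q$.
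\end{definition}

\begin{definition}[Gluably separated]
We call $G\backslash X$ \emph{gluably weakly vertex} (respectively \emph{vertex}, \emph{edge}) \emph{$\pi$-separated} if there is a gluing system such that, for each vertex $v$ of $\Delta$:
\begin{enumerate}[label=\roman*)]
\item $Lk(v)$ is weakly vertex (respectively vertex, edge) $\pi$-separated with respect to some family $\mathcal{C}_{v}$;
\item whenever $C\in\mathcal{C}_{v}$ separates two points, they lie in different blocks of some cut $(v,C,P)$ of the system.
\end{enumerate}
\emph{Gluably weakly $\pi$-separated} refers to the first of these three conditions, and \emph{gluably $\pi$-separated} to either of the other two.
\end{definition}

\begin{remark}
We have written data on $G\backslash X$ as invariant data on $X$, as is done in \cite{Ash21}. For a free action there is no difference. When there is torsion it is the links of $X$ that are meant, as in the applications in \cite[\S\S 4--5]{Ash20}. In the language of \cite{Ash20}, cuts at the two ends of $e$ are \emph{equatable} exactly when they induce the same partition $Q$.
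\end{remark}

From now on we assume one of the three conditions, and all cuts are taken from the corresponding gluing system.

\subsection{Colouring a solution of the gluing equations}\label{subsec: colouring}
We now share the weight of each cut equally among the two-colourings of its blocks.

\begin{definition}[Coloured cuts]
A \emph{coloured cut} $t=(v,C,P,\chi)$ is a cut together with any function $\chi:P\rightarrow\{\pm1\}$, possibly constant. We also view $\chi$ as a locally constant function on $Lk(v)-C$. The weight of $t$ is
$$m(t)=2^{-|P|}\mu(v,C,P).$$
For an oriented edge $e$ of $\Delta$ and a colouring $c$ of its sides by $\pm1$, let $T(e,c)$ be the set of coloured cuts $(i(e),C,P,\chi)$ such that $e\in C$ and $\chi$ induces $c$.
\end{definition}

\begin{lemma}\label{lem: colouring}
The sets $T(e,c)$ and $T(e^{-1},c)$ have the same total weight.
\end{lemma}
\begin{proof}
If $P|_{e}=Q$, then exactly $|Q|$ blocks of $P$ contain a side of $e$. So the proportion of the colourings of $P$ that induce $c$ is $2^{-|Q|}$ if $c$ is constant on each block of $Q$, and is zero otherwise. The total weight of $T(e,c)$ is therefore $\sum_{Q}2^{-|Q|}\mu(e,Q)$, summed over those $Q$ on whose blocks $c$ is constant. By the gluing equations, this is unchanged when $e$ is reversed.
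\end{proof}

\subsection{Coloured hypergraphs}\label{subsec: hypergraphs}
Next we take copies of the coloured cuts in proportion to their weights, and match them along the edges of $\Delta$.

\begin{lemma}\label{lem: gluing}
There are a graph $\Sigma$ with a free cocompact $G$-action, an equivariant map $\Sigma\rightarrow\Delta$, and an equivariant labelling of the vertices of $\Sigma$ by coloured cuts, such that:
\begin{enumerate}[label=\roman*)]
\item every coloured cut occurs as a label;
\item a vertex labelled $(v,C,P,\chi)$ maps to $v$, and the edges leaving it map bijectively to $C$;
\item the labels at the two ends of an edge over $e$ induce the same colouring of the sides of $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many orbits of coloured cuts $t$, and their stabilizers $G_{t}$ are finite. Rescale the weights by a common factor so that each $m(t)$ is an integer multiple of $|G_{t}|$. For one $t$ in each orbit take $m(t)/|G_{t}|$ copies of $G$, and label the element $g$ of each copy by $gt$. The union of all the copies is a free $G$-set $V$ with finitely many orbits, in which each label $t$ occurs exactly $m(t)>0$ times.

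Let $V(e,c)\subseteq V$ consist of the elements with label in $T(e,c)$. By Lemma \ref{lem: colouring}, the finite sets $V(e,c)$ and $V(e^{-1},c)$ have the same size. The stabilizer of the pair $(e,c)$ acts freely on both, so it commutes with some bijection
$$\phi_{e,c}:V(e,c)\rightarrow V(e^{-1},c).$$
Choose such a bijection for one pair $(e,c)$ in each $G$-orbit, and define the others by translation. We require no relation between $\phi_{e,c}$ and $\phi_{e^{-1},c}$.

Let $\Sigma$ have vertex set $V\times\{0,1\}$, with labels inherited from $V$. For each pair $(e,c)$ and each $u\in V(e,c)$, join $(u,0)$ to $(\phi_{e,c}(u),1)$ by an edge over $e$. Properties i) and iii) are immediate. If $u$ is labelled $(v,C,P,\chi)$, then each $e\in C$ determines a unique $c$ with $u\in V(e,c)$. It thus accounts for exactly one edge at $(u,0)$, through $\phi_{e,c}$, and exactly one at $(u,1)$, through $\phi_{e^{-1},c}^{-1}$. This proves ii). Finally, $G$ acts freely on the vertices with finitely many orbits, and inverts no edge since it preserves $V\times\{0\}$.
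\end{proof}

\begin{definition}[Hypergraphs]
A \emph{hypergraph} is a component $\Lambda$ of $\Sigma$. It \emph{passes through} the coloured cuts that label its vertices. We write $H_{\Lambda}$ for its stabilizer under the action of $G$ on $\Sigma$.
\end{definition}

\begin{lemma}\label{lem: trees}
Each hypergraph $\Lambda$ is a tree, and embeds in $X$ as a closed convex set. The group $H_{\Lambda}$ is free of finite rank and acts cocompactly on $\Lambda$. A bounded subset of $X$ meets only finitely many hypergraphs.
\end{lemma}
\begin{proof}
Cutsets are $\pi$-separated, so by Lemma \ref{lem: gluing} ii) every path in $\Sigma$ without backtracking maps to a geodesic in $X$. Hence $\Lambda$ is an isometrically embedded tree. The group $H_{\Lambda}$ acts freely on it, with quotient a component of the finite graph $G\backslash\Sigma$. As $G\backslash\Sigma$ is finite and $G$ acts properly on $X$, only finitely many edges of $\Sigma$ meet a given bounded subset of $X$. This gives the last assertion, and shows that $\Lambda$ is closed.
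\end{proof}

We also write $\Lambda$ for the image of a hypergraph in $X$.

\subsection{Coloured hypergraphs separate}\label{subsec: separating}
We now show that the colours seen at the vertices of a hypergraph come from one colouring of its complement.

\begin{lemma}\label{lem: separation}
For each hypergraph $\Lambda$ there is a unique locally constant function $\chi_{\Lambda}:X-\Lambda\rightarrow\{\pm1\}$ with the following property. If $\Lambda$ passes through $(v,C,P,\chi)$ and a geodesic $[v,x]$ leaves $v$ in a direction $\xi\notin C$, then $x\notin\Lambda$ and $\chi_{\Lambda}(x)=\chi(\xi)$.
\end{lemma}
\begin{proof}
For a vertex $v$ of $\Lambda$, with label $(v,C,P,\chi)$, let $St(v)$ be the union of the open cells of $X$ whose closures contain $v$. The union $N$ of these stars is a connected open neighbourhood of $\Lambda$. An edge of $\Delta$ runs all the way across its cell, so for $x\in St(v)-\Lambda$ the direction of $[v,x]$ at $v$ is not in $C$. Give $x$ the colour that $\chi$ assigns to this direction. This colouring of $St(v)-\Lambda$ is locally constant.

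These colourings agree on overlaps. Indeed, let $v,w$ be vertices of $\Lambda$, let $x\in (St(v)\cap St(w))-\Lambda$, and let $\sigma$ be the open cell containing $x$. By convexity, $[v,w]$ is an edge path of $\Lambda$ lying in $\overline{\sigma}$. So $x$ lies in a side of each edge of this path, and by Lemma \ref{lem: gluing} iii) consecutive vertices of the path give $x$ the same colour. We have therefore coloured $N-\Lambda$.

Since $N$ is connected, the Mayer--Vietoris sequence of $X=N\cup(X-\Lambda)$ reads
$$0=H_{1}(X)\rightarrow\widetilde{H}_{0}(N-\Lambda)\rightarrow\widetilde{H}_{0}(X-\Lambda)\rightarrow\widetilde{H}_{0}(X)=0.$$
Thus each component of $X-\Lambda$ contains exactly one component of $N-\Lambda$, and the colouring has a unique locally constant extension $\chi_{\Lambda}$.

If $[v,x]$ leaves $v$ in a direction $\xi\notin C$, then by convexity it meets $\Lambda$ only at $v$. So $\chi_{\Lambda}$ is constant on $(v,x]$, and near $v$ its value is $\chi(\xi)$. Conversely, this property determines $\chi_{\Lambda}$ on $N-\Lambda$, and hence everywhere.
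\end{proof}

By uniqueness, $\chi_{g\Lambda}(gx)=\chi_{\Lambda}(x)$ for all $g\in G$. Note also that any path between points of opposite colours meets $\Lambda$.

\subsection{Stabilizers and walls}\label{subsec: walls}
Recall that a subgroup $H\leq G$ has \emph{codimension $1$} if $H\backslash Cay(G,S)$ has at least two ends, where $S$ is a finite generating set.

\begin{lemma}\label{lem: codimension}
If $\Lambda$ passes through $(v,C,P,\chi)$ and $\chi$ is not constant, then $H_{\Lambda}$ has codimension $1$ in $G$.
\end{lemma}
\begin{proof}
Write $H=H_{\Lambda}$. The signed distance $\rho(x)=\chi_{\Lambda}(x)\,d(x,\Lambda)$, taken to be zero on $\Lambda$, is $H$-invariant and $1$-Lipschitz. Every vertex of every link has degree at least $2$, so $X$ has no free faces, and every direction at $v$ begins a geodesic ray \cite[II.5.8, II.5.10]{BH}. If the direction is not in $C$, then along the ray the distance to $\Lambda$ is convex \cite[II.2.5]{BH} and vanishes only at $v$, and so tends to infinity. Both colours occur at $v$, so by Lemma \ref{lem: separation} the function $\rho$ is unbounded above and below.

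As $G$ acts cocompactly, the same holds for the function $\psi(Hg)=\rho(gv)$ on the vertices of $H\backslash Cay(G,S)$. Along an edge, $\psi$ changes by at most $K=\max_{s\in S}d(v,sv)$. Only finitely many vertices have $|\psi|\leq K$, since $H$ acts cocompactly on $\Lambda$ and $G$ acts properly on $X$. Deleting them leaves a graph with finitely many components, on each of which $\psi$ has constant sign. There must be an infinite component of each sign.
\end{proof}

We use wallspaces in the sense of \cite[\S 2.1]{HrW}. A \emph{wall} is a pair $\{U,U'\}$ of subsets, its \emph{halfspaces}, whose union is $X$. It \emph{separates} the points of $U-U'$ from those of $U'-U$. A set $\mathcal{W}$ of walls makes $X$ a \emph{wallspace} if each point lies in both halfspaces of only finitely many walls, and the number $\#(x,y)$ of walls separating any two points $x,y$ is finite. Two distinct walls are \emph{transverse} if each halfspace of one meets each halfspace of the other.

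\begin{definition}[Hypergraph walls]
Let $\mathcal{W}$ be the set of walls
$$W_{\Lambda}=\big\{\Lambda\cup\chi_{\Lambda}^{-1}(1),\ \Lambda\cup\chi_{\Lambda}^{-1}(-1)\big\},$$
where $\Lambda$ ranges over the hypergraphs for which $\chi_{\Lambda}$ is not constant.
\end{definition}

\begin{lemma}\label{lem: wallspace}
The set $\mathcal{W}$ is $G$-invariant and makes $X$ a wallspace. If $W_{\Lambda}$ and $W_{\Lambda'}$ are transverse, then $\Lambda$ and $\Lambda'$ meet in $X$.
\end{lemma}
\begin{proof}
We have $gW_{\Lambda}=W_{g\Lambda}$. If $x$ lies in both halfspaces of $W_{\Lambda}$, or is separated from $y$ by $W_{\Lambda}$, then $\Lambda$ meets $[x,y]$. So Lemma \ref{lem: trees} gives both finiteness conditions.

For the last assertion we argue as in \cite[\S 2.2]{HrW}. If $\Lambda'$ misses $\Lambda$, then, being connected, it misses a halfspace $U$ of $W_{\Lambda}$. The set $U$ is connected, as it contains the shortest path from each of its points to $\Lambda$. Since $U$ misses $\Lambda'$, it in turn misses a halfspace of $W_{\Lambda'}$.
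\end{proof}

\subsection{The action on the dual cube complex}\label{subsec: cubulating}
By Sageev's construction \cite{Sag95}, in the form given by Hruska--Wise, $G$ acts on a $CAT(0)$ cube complex $C(X,\mathcal{W})$ dual to the wallspace. We need two facts about this action.

\begin{theorem*}[{\cite[Theorem 1.4 and Lemma 7.2]{HrW}}]
Let a group $G$ act on a wallspace $(X,\mathcal{W})$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $X$ is a metric space on which $G$ acts metrically properly, and that there are $\kappa,\epsilon>0$ with $\#(x,y)\geq\kappa\, d(x,y)-\epsilon$ for all $x,y$. Then the action on $C(X,\mathcal{W})$ is metrically proper.
\item If the collections of pairwise transverse walls fall into finitely many orbits, then the action on $C(X,\mathcal{W})$ is cocompact.
\end{enumerate}
\end{theorem*}

We first check the hypothesis of (a), following the way walls are found across a geodesic in \cite[\S 2.8]{Ash20}. Let $D$ be the largest diameter of a cell of $X$.

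\begin{lemma}\label{lem: linear separation}
If $G\backslash X$ is gluably $\pi$-separated, then $\#(x,y)\geq d(x,y)/(3D)-1$ for all $x,y\in X$.
\end{lemma}
\begin{proof}
We claim that every geodesic $\gamma$ of length $3D$ contains two points to which some $\chi_{\Lambda}$ gives opposite colours. Divide $\gamma$ into maximal segments whose interiors lie in a single open cell. There are at least three of them; let $[a,b]$ be the second. A geodesic running along an edge can only leave it at a vertex, so $[a,b]$ is either a whole edge or a chord across the interior of a face.

Recall that two directions separated by a member of $\mathcal{C}_{v}$ lie in different blocks of a cut. They therefore have opposite colours in some coloured cut, and some hypergraph passes through it.

\emph{The vertex case.} If $a$ is a vertex, then the two directions of $\gamma$ at $a$ are at distance at least $\pi$. A member of $\mathcal{C}_{a}$ separates them, and the claim follows from Lemma \ref{lem: separation}. Otherwise $a$ is interior to an edge $e$, and at $a$ the geodesic passes from one side of $e$ to another. These sides are edges of $Lk(i(e))$ joining $e$ to two neighbours, which are distinct because the girth is at least $2\pi$ and the angles of a face are less than $\pi$. A member of $\mathcal{C}_{i(e)}$ separates the neighbours, and hence the two sides. Lemma \ref{lem: separation} applies again.

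\emph{The edge case.} The points $a,b$ lie on the boundary of a closed face $f$, but not in a common half-edge. So a shortest arc of $\partial f$ between them has a vertex $u$ of $\Delta$ in its interior, and does not contain the antipode of $u$. If $e$ is the axis of $f$ at $u$, then $a$ and $b$ lie in different components of $f-e$. A proper cutset in $\mathcal{C}_{u}$ contains $e$, so some hypergraph $\Lambda\supseteq e$ gives the two sides of $e$ opposite colours. The set $\Lambda\cap f$ is convex and one-dimensional, so it equals $e$. Hence $a$ and $b$ have opposite colours, and the claim is proved.

Now let $\gamma$ be a subsegment of $[x,y]$ of length $3D$, with $\Lambda$ as in the claim. By convexity, $\Lambda\cap[x,y]$ is a non-empty interval lying strictly between the two oppositely coloured points. So $W_{\Lambda}$ separates $x$ from $y$, and subsegments with disjoint interiors give different walls. There are $\lfloor d(x,y)/(3D)\rfloor$ such subsegments.
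\end{proof}

For (b) we use a known coarse Helly property, which goes back to Sageev \cite{Sag97}. A version with a uniform constant is due to Chepoi--Dragan--Vax\`es \cite{CDV}. For convex sets the proof is short enough to include.

\begin{lemma}\label{lem: Helly}
Suppose that triangles in $X$ are $\delta$-slim. If $\Lambda_{1},\dots,\Lambda_{n}$ are closed convex sets that meet pairwise, then some point lies within $7\delta$ of all of them.
\end{lemma}
\begin{proof}
Fix $o\in X$, let $p_{i}$ be the point of $\Lambda_{i}$ nearest to $o$, and number the sets so that $r=d(o,p_{1})$ is the largest of the distances $d(o,p_{i})$. Given $i$, pick $z\in\Lambda_{1}\cap\Lambda_{i}$. By slimness and connectedness, some $q\in[p_{1},z]$ lies within $\delta$ of both $[p_{i},z]$ and $[p_{1},p_{i}]$. Then $d(q,\Lambda_{i})\leq\delta$, and $d(o,q)\leq r+\delta$ because balls are convex.

The midpoint of $[p_{1},q]$ lies in $\Lambda_{1}$, and so is at distance at least $r$ from $o$. It is within $\delta$ of a point $y\in[o,p_{1}]\cup[o,q]$. As $d(o,y)\geq r-\delta$, the point $y$ is within $2\delta$ of $p_{1}$ or of $q$. Therefore $d(p_{1},q)\leq6\delta$, and $d(p_{1},\Lambda_{i})\leq7\delta$.
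\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{mainthm}]
(i) Any cut has at least two blocks, and so has a non-constant colouring. Let $\Lambda$ pass through this coloured cut. By Lemmas \ref{lem: trees} and \ref{lem: codimension}, $H_{\Lambda}$ is a free subgroup of codimension $1$. A finitely generated group with a codimension-$1$ subgroup does not have Property $(T)$ \cite{NR98}.

(ii) By Lemmas \ref{lem: wallspace} and \ref{lem: linear separation} and criterion (a), the action of $G$ on $C(X,\mathcal{W})$ is metrically proper, and hence properly discontinuous.

Suppose that $G$ is hyperbolic, so that triangles in $X$ are $\delta$-slim for some $\delta$. Let $B$ be a bounded set whose translates cover $X$. By Lemmas \ref{lem: wallspace} and \ref{lem: Helly}, every finite collection of pairwise transverse walls has a translate whose hypergraphs all come within $7\delta$ of $B$. By Lemma \ref{lem: trees}, only finitely many hypergraphs do so. Hence collections of pairwise transverse walls have bounded size and fall into finitely many orbits, and the action is cocompact by (b).

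Finally, a hyperbolic group acting properly and cocompactly on a $CAT(0)$ cube complex has a finite-index subgroup that is the fundamental group of a compact special cube complex \cite[Theorem 1.1]{Agol}. This subgroup is linear over $\mathbb{Z}$ \cite{HaW}, and the induced representation shows that $G$ is too.
\end{proof}

\begin{thebibliography}{Ash21b}

\bibitem[Ago13]{Agol}
I.~Agol.
The virtual Haken conjecture (with an appendix by I.~Agol, D.~Groves and J.~Manning).
\emph{Doc. Math.} 18 (2013), 1045--1087.

\bibitem[Ash20]{Ash20}
C.~J. Ashcroft.
Link conditions for cubulation.
arXiv:2012.09019, 2020.

\bibitem[Ash21a]{AshThesis}
C.~J. Ashcroft.
\emph{Cubulating CAT(0) groups and Property (T) in random groups}.
PhD thesis, University of Cambridge, 2021.

\bibitem[Ash21b]{Ash21}
C.~J. Ashcroft.
Link conditions for the Haagerup property.
arXiv:2111.04376, 2021.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger.
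\emph{Metric spaces of non-positive curvature}.
Grundlehren der mathematischen Wissenschaften 319, Springer, 1999.

\bibitem[CDV16]{CDV}
V.~Chepoi, F.~F. Dragan and Y.~Vax\`es.
Core congestion is inherent in hyperbolic networks.
arXiv:1605.03059, 2016.

\bibitem[HW08]{HaW}
F.~Haglund and D.~T. Wise.
Special cube complexes.
\emph{Geom. Funct. Anal.} 17 (2008), 1551--1620.

\bibitem[HW14]{HrW}
G.~C. Hruska and D.~T. Wise.
Finiteness properties of cubulated groups.
\emph{Compos. Math.} 150 (2014), 453--506.

\bibitem[NR98]{NR98}
G.~A. Niblo and M.~A. Roller.
Groups acting on cubes and Kazhdan's property (T).
\emph{Proc. Amer. Math. Soc.} 126 (1998), 693--699.

\bibitem[OW11]{OW}
Y.~Ollivier and D.~T. Wise.
Cubulating random groups at density less than $1/6$.
\emph{Trans. Amer. Math. Soc.} 363 (2011), 4701--4733.

\bibitem[Sag95]{Sag95}
M.~Sageev.
Ends of group pairs and non-positively curved cube complexes.
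\emph{Proc. London Math. Soc.} (3) 71 (1995), 585--617.

\bibitem[Sag97]{Sag97}
M.~Sageev.
Codimension-$1$ subgroups and splittings of groups.
\emph{J. Algebra} 189 (1997), 377--389.

\end{thebibliography}
\end{document}
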